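\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Motzkin's problem for three differences]{Motzkin's problem for three differences, and combinatorial applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Motzkin's problem for three missing differences, proving a conjecture of Haralambis from 1977. We also extend the result to abelian groups, prove an inequality of optimal order for any number of differences, and give applications to graph coloring and to commuting endomorphisms.
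\end{abstract}

\maketitle

\section{Introduction}
\noindent In what follows $G$ is an abelian group and $D$ is a finite non-empty subset of $G\setminus\{0\}$. A set $A\subset G$ is \emph{$D$-avoiding} if $(A-A)\cap D=\emptyset$. For finite $F\subset G$, let $\alpha(F)$ be the greatest size of a $D$-avoiding subset of $F$. The \emph{Motzkin density} of $D$ is
\[
\nu(D)=\inf\big\{\alpha(F)/|F| : F\subset G\textrm{ finite and non-empty}\big\}.
\]
For $G=\Z^d$ this is the supremum of the upper densities of $D$-avoiding sets.\footnote{Both quantities equal the limit of $\alpha(F)/|F|$ along large boxes: use Lemma \ref{lem:avg}, and repeat an optimal subset of a box periodically, leaving gaps of bounded width.} Motzkin's problem is to determine $\nu(D)$, originally for $D\subset\N$.

The basic examples of $D$-avoiding sets come from the circle $\T=\R/\Z$. Write $\|\cdot\|$ for the distance to $0$ in $\T$, and put
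\[
\kappa(D)=\max_{\varphi}\ \min_{d\in D}\ \|\varphi(d)\|,
\]
where $\varphi$ ranges over all homomorphisms $G\to\T$. For $D\subset \N$ this is $\max_{t\in\R}\min_{d\in D}\|td\|$, the quantity in the lonely runner problem. If $\varphi$ is optimal, then the preimage of any half-open arc of length $\kappa(D)$ is $D$-avoiding. Averaging over the position of the arc gives
\begin{equation}\label{eq:lower}
\nu(D)\geq \kappa(D).
\end{equation}
Neither quantity changes if we replace $G$ by the subgroup $\langle D\rangle$, or an element of $D$ by its negative. The first paper on the problem \cite{CG} contains \eqref{eq:lower} for $G=\Z$, together with the following result.

\begin{theorem}[Cantor--Gordon]\label{thm:CG}
If $D\subset\N$ has at most two elements, then $\nu(D)=\kappa(D)$.
\end{theorem}

\noindent Haralambis \cite{Har} showed that equality can fail for four differences, and conjectured that it always holds for three. The case of three differences has since been studied family by family; see for instance \cite{Har,Gupta,LZ,CGHRS,LR}.

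In another direction, the problem has been linked to ergodic theory. Avila and Candela \cite{AC} proved a Rokhlin lemma for commuting endomorphisms, and used it to reduce certain extremal problems on probability spaces to Motzkin's problem in $\Z^d$. The problem was then studied in the circle \cite{CCRS} and in general compact abelian groups \cite{CCC}. Candela, Chamizo and C\'ordoba \cite{CCC} found a formula for the density when the relations among the differences form a lattice of rank one, and proved that for three differences the density is always rational. Three integers satisfy a lattice of relations of rank two, so that formula does not apply to them.

Our main result is that the conjecture of Haralambis is true.

\begin{theorem}\label{thm:main}
Let $D=\{a,b,c\}$ be a set of three positive integers. Then
\[
\nu(D)=\kappa(D)=\max_{n\in\{a+b,\,b+c,\,c+a\}}\ \max_{0<r<n}\ \min_{d\in D}\ \Big\|\frac{rd}{n}\Big\|,
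\]
and this density is attained by a set with period $a+b$, $b+c$ or $c+a$.
\end{theorem}

\noindent The expression for $\kappa(D)$ is well known, and the new statement is the upper bound on $\nu(D)$. We prove it in the following more general form.

\begin{theorem}\label{thm:groups}
Let $G$ be any abelian group. If $|D|\leq 3$ and $\langle D\rangle$ is infinite, or if $|D|\leq 2$, then $\nu(D)=\kappa(D)$.
\end{theorem}

\noindent These hypotheses cannot be relaxed. For $D=\{1,3,4,5\}\subset\Z$ we have $\kappa(D)=2/9$, while $\{0,2\}+8\Z$ is $D$-avoiding. For $D=\{1,3,4\}\subset\Z/13\Z$ we have $\kappa(D)=2/13$, while $\{0,2,7\}$ is $D$-avoiding.

The proof, given in Section \ref{sec:main}, is elementary. Any $a+b+c$ consecutive integers, joined when they differ by $a$, $b$ or $c$, form a quadrangulation of a torus. Because the torus is orientable, a $D$-avoiding set can be encoded by an integer height function, and the slope of this function is the required homomorphism to $\T$. The encoding is an instance of the duality between colorings and flows on surfaces \cite{DGMVZ}, which was applied to independent sets in \cite{CFHJW}. The height function is of the kind used by Thurston \cite{Thurston} for lozenge tilings. The final step, which concatenates intervals, is due to Haralambis \cite{Har}.

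For larger sets $D$, a construction of K\v{r}\'{\i}\v{z} \cite{Kriz} shows that $\nu(D)$ can be close to $1/2$ while $\kappa(D)$ is small. In Section \ref{sec:many} we determine, up to a constant factor, how far apart the deficits $1-2\nu(D)$ and $1-2\kappa(D)$ can be.

\begin{theorem}\label{thm:many}
In any abelian group, if $|D|\leq k$ then
\begin{equation}\label{eq:many}
1-2\nu(D)\ \leq\ 1-2\kappa(D)\ \leq\ 10\sqrt{k}\,\big(1-2\nu(D)\big).
\end{equation}
For every $k\geq 6$ there is a set $D$ of at most $k$ positive integers with $\kappa(D)\leq 1/4$ and $\nu(D)\geq 1/2-2/\sqrt{k}$.
\end{theorem}

\noindent Section \ref{sec:apps} contains applications. We show that every distance graph with three distances has equal fractional and circular chromatic numbers. We also solve the problem from \cite{AC} on sets avoiding 2-variable equations, for any three equations with positive coefficients.

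\section{Proof of Theorems \ref{thm:main} and \ref{thm:groups}}\label{sec:main}

We assume that $G=\langle D\rangle$, so that $G$ is the product of a group $\Z^r$ and a finite group. Let $F_j$ be the product of $[0,j)^r$ with this finite group. We record a standard averaging argument.

\begin{lemma}\label{lem:avg}
We have $\alpha(F_j)/|F_j|\to\nu(D)$ as $j\to\infty$. Moreover, suppose that $v_1,\dots,v_n\in G$ (not necessarily distinct) are such that every $D$-avoiding set contains $v_l$ for at most $s$ indices $l$. Then $\nu(D)\leq s/n$.
\end{lemma}

\begin{proof}
Given such elements $v_l$, and a $D$-avoiding set $A\subset F_j$, we have
\[
n|A|=\sum_{x\in G}\big|\{l: v_l\in A-x\}\big|\leq s\,\Big|\bigcup_l (F_j-v_l)\Big|=s\,(1+o(1))\,|F_j|.
\]
Hence $\nu(D)\leq\limsup_j \alpha(F_j)/|F_j|\leq s/n$. Letting the $v_l$ enumerate an arbitrary finite set, we obtain the first claim too.
\end{proof}

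The main case is the one in which $D=\{d_1,d_2,d_3\}$, with the $d_i$ not necessarily distinct, and there is a surjective homomorphism $\ell:G\to\Z$ with finite kernel $K$. We remain in this setting until the end of the proof of Proposition \ref{prop:local}. For Theorem \ref{thm:main} one may take $G=\Z$, with $\ell$ the identity.

Changing signs, we may assume that each $a_i:=\ell(d_i)$ is non-negative. Let $N=a_1+a_2+a_3\geq 1$ and $n_i=N-a_i$. We write $G[s,t)$ for the set $\{x\in G: s\leq\ell(x)<t\}$, which has $(t-s)|K|$ elements for integers $s\leq t$. In this section $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$.

The following local statement is the heart of the proof.

\begin{proposition}\label{prop:local}
For every $D$-avoiding set $A\subset G$ there is $k$ such that $n_k>0$ and
\[
\big|A\cap G[0,n_k)\big|\leq \kappa(D)\,n_k|K|.
\]
\end{proposition}

We work on the set $S=G[0,N)$. An \emph{edge} is a pair $(x,i)$ with $x\in G[0,n_i)$. Its endpoints $x$ and $x+d_i$ lie in $S$. A \emph{face} is a pair $[x,k]$ with $x\in G[0,a_k)$. Its four \emph{sides} are
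\[
(x,i),\quad (x+d_i,j),\quad (x+d_j,i),\quad (x,j),
\]
all of which are edges. A real function $\omega$ on the edges is \emph{closed} if for every face $[x,k]$ we have
\begin{equation}\label{eq:closed}
\omega(x,i)+\omega(x+d_i,j)-\omega(x+d_j,i)-\omega(x,j)=0.
\end{equation}
Constant functions are closed, and so are the functions $(x,i)\mapsto g(x+d_i)-g(x)$.

\begin{lemma}\label{lem:round}
For every $D$-avoiding set $A$ there is a closed function $\eta$, with values in $\{0,1\}$, such that for every edge $(x,i)$ we have
\begin{equation}\label{eq:sandwich}
1_A(x+d_i)\leq \eta(x,i)\leq 1-1_A(x).
\end{equation}
\end{lemma}

\begin{proof}
In the system of equations \eqref{eq:closed}, each edge $(x,i)$ occurs exactly once with each sign. Indeed, since $0\leq \ell(x)<a_j+a_k$, its occurrences are as follows:
\begin{itemize}
\item with sign $+$, in the face $[x,k]$ if $\ell(x)<a_k$, and in $[x-d_k,j]$ otherwise;
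\item with sign $-$, in the face $[x,j]$ if $\ell(x)<a_j$, and in $[x-d_j,k]$ otherwise.
\end{itemize}
Form a directed multigraph whose vertices are the faces, representing each edge by an arc from the face where it has sign $+$ to the face where it has sign $-$ (loops are allowed). The closed functions are then the circulations in this multigraph.

Call an edge \emph{free} if neither of its endpoints is in $A$. As $A$ is $D$-avoiding, the indicator function of the free edges is $1-1_A(x)-1_A(x+d_i)$. The sum of this function over the four sides of a face is even, because each corner is counted twice. Thus the arcs of the free edges form a multigraph with all degrees even, if we ignore directions. Decompose it into closed trails, and choose a direction for each trail. For a free edge, set $\omega=1$ or $\omega=-1$ according as its arc is traversed forwards or backwards, and set $\omega=0$ on all other edges. Then $\omega$ is closed, and hence so is
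\[
\eta(x,i)=\tfrac12\big(1+\omega(x,i)+1_A(x+d_i)-1_A(x)\big).
\]
This equals $1$ if $x+d_i\in A$, equals $0$ if $x\in A$, and lies in $\{0,1\}$ if the edge is free.
\end{proof}

Next we extract homomorphisms from $\eta$. This is where it matters that $\eta$ takes integer values.

\begin{lemma}\label{lem:slope}
Let $\eta$ be a closed integer-valued function. Then there exist $\theta\in\R^3$ and $g:S\to\R$ such that for every edge $(x,i)$ we have
\begin{equation}\label{eq:slope}
\eta(x,i)=\theta_i+g(x+d_i)-g(x),
\end{equation}
and such that for every $t\in\R$ there is a homomorphism $G\to\T$ sending each $d_i$ to $\theta_i+ta_i \bmod 1$.
\end{lemma}

\begin{proof}
Let $\pi:\Z^3\to G$ be the homomorphism sending the basis vector $e_i$ to $d_i$, and let $\Lambda$ be its kernel. Put $a=(a_1,a_2,a_3)$ and
\[
\tilde S=\pi^{-1}(S)=\{x\in\Z^3: 0\leq a\cdot x<N\}.
\]
Each coset of $\Z(1,1,1)$ has exactly one point in $\tilde S$. So we may identify $\tilde S$ with $\Z^3/\Z(1,1,1)$. This is the vertex set of the usual tiling of the plane by triangles, in which every triangle is traversed by making the steps $e_1,e_2,e_3$ in some order.

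We give an integer label to the step $e_i$ from each point $x\in\tilde S$. If $a\cdot x<n_i$, the step leads to $x+e_i$, and its label is $\eta(\pi x,i)$. Otherwise it leads to $y=x-e_j-e_k$, and we call it a \emph{diagonal} step. In that case $0\leq a\cdot y<a_i$, so $[\pi y,i]$ is a face. By \eqref{eq:closed}, the paths $y,\,y+e_j,\,x$ and $y,\,y+e_k,\,x$ have the same sum of labels. We label the diagonal step with the negative of this sum.

The step $e_i$ changes $a\cdot x$ by $a_i-N$ if it is diagonal, and by $a_i$ otherwise. Hence exactly one of the three steps around a triangle is diagonal, and so the labels around each triangle sum to zero. Since the plane is simply connected, the labels are the increments of a function $H:\tilde S\to\Z$, which is unique up to an additive constant.

Every $\lambda\in\Lambda$ satisfies $a\cdot\lambda=0$, so translation by $\lambda$ preserves $\tilde S$ and the labels. Therefore $H(x+\lambda)-H(x)$ is an integer $w(\lambda)$ independent of $x$, and $w:\Lambda\to\Z$ is a homomorphism. Choose $\theta\in\R^3$ with $\theta\cdot\lambda=w(\lambda)$ for all $\lambda\in\Lambda$. Then $H(x)-\theta\cdot x$ is $\Lambda$-invariant, so it defines a function $g$ on $S$, and this function satisfies \eqref{eq:slope}. Finally, we have $(\theta+ta)\cdot\lambda=w(\lambda)\in\Z$ for all $\lambda\in\Lambda$, which gives the last claim.
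\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $\rho$ be the minimum of $|A\cap G[0,n_k)|/(n_k|K|)$ over the indices $k$ with $n_k>0$. We must show that $\kappa(D)\geq\rho$. Take $\eta$ from Lemma \ref{lem:round}, and $\theta,g$ from Lemma \ref{lem:slope}.

Fix $k$ with $n_k=a_i+a_j>0$. For $x\in G[0,n_k)$ define
\[
\big(\sigma(x),\,u(x)\big)=
\begin{cases}
\big(x+d_i,\ \eta(x,i)\big) & \textrm{if }\ell(x)<a_j,\\
\big(x-d_j,\ 1-\eta(x-d_j,j)\big) & \textrm{if }\ell(x)\geq a_j.
\end{cases}
\]
The map $\sigma$ is a permutation of $G[0,n_k)$, and by \eqref{eq:sandwich} we have in both cases
\[
1_A(\sigma(x))\leq u(x)\leq 1-1_A(x).
\]
By \eqref{eq:slope}, the quantity $u(x)-g(\sigma(x))+g(x)$ equals $\theta_i$ for the $a_j|K|$ points in the first case, and equals $1-\theta_j$ for the $a_i|K|$ points in the second. When we average over $x$, the terms involving $g$ cancel, and we obtain
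\begin{equation}\label{eq:pair}
\rho\ \leq\ \frac{a_j\theta_i+a_i(1-\theta_j)}{a_i+a_j}\ \leq\ 1-\rho.
\end{equation}
In particular $\rho\leq 1/2$.

Now consider the three sets
\[
J_i=\{t\in\R:\ \rho\leq\theta_i+ta_i\leq 1-\rho\}.
\]
If $a_i=0$, we apply \eqref{eq:pair} to the pair consisting of $i$ and an index at which $a$ is positive. This gives $\rho\leq\theta_i\leq 1-\rho$, so $J_i=\R$. If $a_i>0$, then $J_i$ is a non-empty closed interval. If $a_i,a_j>0$, then \eqref{eq:pair} can be rewritten as
\[
\frac{\rho-\theta_i}{a_i}\leq\frac{1-\rho-\theta_j}{a_j}
\qquad\textrm{and}\qquad
\frac{\rho-\theta_j}{a_j}\leq\frac{1-\rho-\theta_i}{a_i},
\]
which says that $J_i$ meets $J_j$. Three intervals that meet pairwise have a common point $t$. The homomorphism $\varphi$ given by Lemma \ref{lem:slope} for this $t$ satisfies $\|\varphi(d_i)\|\geq\rho$ for every $i$, as required.
\end{proof}

We can now deduce the two theorems.

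\begin{proof}[Proof of Theorem \ref{thm:groups}]
By \eqref{eq:lower} it suffices to prove that $\nu(D)\leq\kappa(D)$. Suppose first that $D=\{d_1,d_2,d_3\}$, with repetitions allowed, and that $G=\langle D\rangle$ is infinite. Then $G\cong\Z^3/\Lambda$, where the lattice $\Lambda$ of relations among the $d_i$ has rank at most 2.

If $\Lambda$ has rank 2, we are in the setting of Proposition \ref{prop:local}. Let $L\in\N$ and let $A\subset G[0,L)$ be $D$-avoiding. Applying the proposition to translates of $A$, we find integers $0=s_0<s_1<s_2<\cdots$ such that for every $h$ we have $s_{h+1}-s_h\leq N$ and
\[
\big|A\cap G[s_h,s_{h+1})\big|\leq\kappa(D)\,(s_{h+1}-s_h)\,|K|.
\]
Summing up to the first $s_h\geq L$, we get $|A|\leq\kappa(D)(L+N)|K|$. Hence $\nu(D)\leq\kappa(D)(1+N/L)$, and we let $L\to\infty$.

The case in which $\Lambda=\Z\lambda$, possibly with $\lambda=0$, is covered by \cite{CCC}, and we include the short argument. Changing signs, we may assume that the coordinates of $\lambda$ are non-negative. Let $n$ be their sum. If $n$ is even, some homomorphism sends every $d_i$ to $1/2$, so $\kappa(D)=1/2\geq\nu(D)$. If $n$ is odd, some homomorphism sends every $d_i$ to $(n-1)/(2n)$. The relation $\lambda$ then gives a closed walk of length $n$ with steps in $D$, so Lemma \ref{lem:avg} yields $\nu(D)\leq (n-1)/(2n)\leq\kappa(D)$.

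Finally, suppose that $|D|\leq 2$. Let $G'=G\times\Z$ and $D'=(D\times\{0\})\cup\{(0,1)\}$, and fix $d\in D$. The homomorphism $(x,n)\mapsto x+nd$ maps $D'$ into $D$, so preimages of $D$-avoiding sets are $D'$-avoiding. Applying Lemma \ref{lem:avg} to the images of the points of an arbitrary finite subset of $G'$, we obtain $\nu(D)\leq\nu(D')$. By the case already proved, $\nu(D')=\kappa(D')\leq\kappa(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:groups} gives $\nu(D)=\kappa(D)$. Write $\kappa=\kappa(D)>0$, and let $t$ maximize $\min_{d\in D}\|td\|$. There are distinct $d,d'\in D$ with $td\equiv\kappa$ and $td'\equiv-\kappa$ modulo 1. This is clear if $\kappa=1/2$, and if it failed for $\kappa<1/2$ then a small change in $t$ would increase the minimum. Thus $t(d+d')\in\Z$, which proves the formula. The set $\{x\in\Z: tx \bmod 1\in[0,\kappa)\}$ is $D$-avoiding and has period $d+d'$. Its density is exactly $\kappa$, because $\kappa$ lies in the finite subgroup of $\T$ generated by $t$.
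\end{proof}

\section{Proof of Theorem \ref{thm:many}}\label{sec:many}

Here we replace the torus with a discrete cube of large dimension. We need a weak form of Harper's isoperimetric inequality \cite{Harper}, which has a short direct proof.

\begin{lemma}\label{lem:harper}
Let $m\geq 0$, let $B\subset\{0,1\}^m$ have density $\beta$, and let $b$ be the density of the set of points outside $B$ that have a neighbor in $B$. Then $\beta(1-\beta)\leq\sqrt{m}\,b$.
\end{lemma}

\begin{proof}
We use induction, the case $m=0$ being trivial. Split the cube according to the last coordinate, and let $\beta\pm s$ be the densities of $B$ in the two halves, where $s\geq 0$. The edges between the halves show that $b\geq s$. Averaging the inductive hypothesis over the halves gives $\beta(1-\beta)-s^2\leq\sqrt{m-1}\,b$. Hence $\beta(1-\beta)\leq b(\sqrt{m-1}+b)$. This suffices if $b\leq 1/(4\sqrt m)$, since then $b\leq\sqrt m-\sqrt{m-1}$. Otherwise $\sqrt m\,b\geq 1/4\geq\beta(1-\beta)$.
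\end{proof}

It follows that a very large independent set in the cube lies mostly in one parity class.

\begin{lemma}\label{lem:parity}
Let $m\geq 1$. Suppose that an independent set in $\{0,1\}^m$ contains a proportion $p$ of the even vertices and a proportion $q$ of the odd vertices. Then
\[
(p-q)^2\geq 1-6\sqrt m\,(1-p-q).
\]
\end{lemma}

\begin{proof}
Deleting the last coordinate identifies each parity class with $\{0,1\}^{m-1}$. An even vertex and an odd vertex are adjacent exactly when their images are equal or adjacent. Let $B$ be the image of the even part of our set. The image of the odd part then avoids $B$ and the neighbors of $B$. So, by Lemma \ref{lem:harper}, the number $z=1-p-q$ is non-negative and satisfies $pq\leq p(1-p)\leq\sqrt m\,z$. The result follows from the identity $(p-q)^2=(1-z)^2-4pq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
The first inequality in \eqref{eq:many} is \eqref{eq:lower}. For the second, we may assume that $G=\langle D\rangle$, that $|D|=k$, and that $\gamma=1-2\kappa(D)$ is positive. Let $n=\lceil\gamma^{-2}\rceil\leq 2\gamma^{-2}$ and $m=kn$, and let $v_1,\dots,v_m$ be a list containing each element of $D$ exactly $n$ times. For $\epsilon\in\{0,1\}^m$ write $\epsilon\cdot v=\sum_l\epsilon_lv_l$ and $|\epsilon|=\sum_l\epsilon_l$. Define an operator $P$ on $\ell^2(G)$ by
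\[
Pf(x)=2^{-m}\sum_{\epsilon\in\{0,1\}^m}(-1)^{|\epsilon|}f(x+\epsilon\cdot v).
\]
Its Fourier multiplier at $\varphi:G\to\T$ has modulus $\prod_{d\in D}|\sin\pi\varphi(d)|^n$. For each $\varphi$ there is $d\in D$ with $\|\varphi(d)\|\leq\kappa(D)$. Using $\cos y\leq e^{-y^2/2}$ for $y\in[0,\pi/2]$, we deduce that
\begin{equation}\label{eq:norm}
\|P\|^2\leq\cos^{2n}(\pi\gamma/2)\leq e^{-\pi^2/4}<1/10.
\end{equation}

Let $A\subset F_j$ be a $D$-avoiding set of size $\alpha(F_j)$, and let $f=2\cdot 1_A-1_{F_j}$, so that $\|f\|_2^2=|F_j|$. For each $x\in G$, the set $\{\epsilon: x+\epsilon\cdot v\in A\}$ is independent in the cube. Let $p_x,q_x$ be its two proportions, as in Lemma \ref{lem:parity}. For all but $o(|F_j|)$ points $x\in F_j$, every point $x+\epsilon\cdot v$ lies in $F_j$, and then $Pf(x)=p_x-q_x$. Moreover, by Lemma \ref{lem:avg}, the average of $p_x+q_x$ over $F_j$ tends to $2\nu(D)$ as $j\to\infty$. Averaging Lemma \ref{lem:parity} over $x\in F_j$ and using \eqref{eq:norm}, we obtain
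\[
1-6\sqrt m\,\big(1-2\nu(D)\big)\leq 1/10.
\]
Since $\sqrt m\leq\sqrt{2k}/\gamma$ and $6\sqrt 2/0.9<10$, this proves \eqref{eq:many}.

We now construct the examples, using Hamming balls as in \cite{Kriz}. Let $m\geq 3$ be the largest odd integer with $2m\leq k$, and note that $m\geq k/3$. Denote a basis of $\Z^m$ by $p_1,\dots,p_{m-1},q_0$, and define $p_m,q_1,\dots,q_m$ by the relations
\begin{equation}\label{eq:rels}
p_1+\cdots+p_m=0,\qquad q_i-q_{i-1}=2p_i\quad(1\leq i\leq m).
\end{equation}
Note that $q_m=q_0$. Let $D_0=\{p_1,\dots,p_m,q_1,\dots,q_m\}$. Let $\phi:\Z^m\to(\Z/2\Z)^m$ be the homomorphism sending $q_0$ to $\mathbf 1=(1,\dots,1)$, and $p_i$ to $\mathbf 1+e_i$ for $i<m$. Since $m$ is odd, we also have $\phi(p_m)=\mathbf 1+e_m$. Thus $\phi$ is surjective, and every element of $\phi(D_0)$ has Hamming weight at least $m-1$. The preimage $A_0$ of the ball $\{y:|y|\leq(m-3)/2\}$ is therefore a periodic $D_0$-avoiding set, of density
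\[
\frac12-2^{-m}\binom{m}{(m-1)/2}\ >\ \frac12-\frac1{\sqrt m}\ >\ \frac12-\frac{2}{\sqrt k}.
\]

To pass to $\Z$, let $R$ bound the absolute values of the coordinates of the elements of $D_0$. For large $L$ let $\psi(x)=\sum_{l=1}^m x_lL^{l-1}$, and put $D=\psi(D_0)$. The homomorphism $\psi$ induces a bijection from $[0,L)^m$ to $\Z/L^m\Z$. Hence
\[
\psi\big(A_0\cap[R,L-R)^m\big)+L^m\Z
\]
is $D$-avoiding, and its density tends to that of $A_0$ as $L\to\infty$. So for large $L$ we have $0\notin D$ and $\nu(D)\geq 1/2-2/\sqrt k$.

Suppose that $\kappa(D)>1/4$. Then there is a homomorphism $\varphi:\Z^m\to\T$ such that for each $d\in D_0$ we have $\varphi(d)=1/2+\xi(d)$, for some real number $\xi(d)$ with $|\xi(d)|<1/4$. By \eqref{eq:rels}, the number $2\xi(p_i)-\xi(q_i)+\xi(q_{i-1})$ is an integer. Its absolute value is less than 1, so it vanishes. Summing over $i$ gives $\sum_i\xi(p_i)=0$. But then $0=\varphi(p_1+\cdots+p_m)=m/2$ in $\T$, which is false since $m$ is odd. Thus $\kappa(D)\leq 1/4$. Replacing the elements of $D$ by their absolute values completes the proof.
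\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Star-extremal Cayley graphs}
Let $\Gamma_D$ be the graph on $G$ in which $x$ is joined to $x\pm d$ for each $d\in D$. For $G=\Z$ this is the \emph{distance graph} of $D$. The fractional chromatic number $\chi_f(\Gamma_D)$ is the infimum of the numbers $q$ for which one can assign to the vertices measurable subsets of $\T$ of measure $1/q$, with adjacent vertices receiving disjoint sets. Requiring the sets to be open arcs defines the circular chromatic number $\chi_c(\Gamma_D)$. A graph is \emph{star-extremal} if the two numbers are equal.

The inequalities $1/\nu(D)\leq\chi_f(\Gamma_D)\leq\chi_c(\Gamma_D)\leq 1/\kappa(D)$ are well known for distance graphs (see \cite{CLZ}). For three distances, the chromatic number was determined by Zhu \cite{Zhu}, who also gave bounds for the circular chromatic number. We can now determine all these parameters.

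\begin{proposition}\label{prop:star}
Under the hypotheses of Theorem \ref{thm:groups} we have
\[
\chi_f(\Gamma_D)=\chi_c(\Gamma_D)=1/\kappa(D),\qquad \chi(\Gamma_D)=\lceil 1/\kappa(D)\rceil.
\]
In particular, every distance graph with three distances is star-extremal, and so is every circulant graph with two generators.
\end{proposition}

\begin{proof}
Given an assignment of sets of measure $1/q$, and a finite set $F\subset G$, some point of $\T$ lies in the sets of at least $|F|/q$ vertices of $F$. These vertices form a $D$-avoiding set, so $\chi_f(\Gamma_D)\geq 1/\nu(D)=1/\kappa(D)$. Conversely, let $\varphi$ attain $\kappa(D)$. Assigning to $x$ the arc $\varphi(x)+(0,\kappa(D))$ shows that $\chi_c(\Gamma_D)\leq 1/\kappa(D)$. Pulling back by $\varphi$ a partition of $\T$ into $\lceil 1/\kappa(D)\rceil$ equal half-open arcs gives a proper coloring, and this is optimal since $\chi\geq\chi_f$.
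\end{proof}

\subsection{Commuting endomorphisms and 2-variable equations}
Let $f$ be a free measure-preserving action of $\N_0^d$ on an atomless standard probability space $X$, and let $\Gamma$ be a graph on a finite subset of $\N_0^d$ with at least one edge. Following \cite{AC}, let $d_\Gamma(X,f)$ be the supremum of the measures of the measurable sets $A$ such that $f_u(A)\cap f_v(A)=\emptyset$ for every edge $uv$ of $\Gamma$. By \cite[Corollary 3.7]{AC} we have
\[
d_\Gamma(X,f)=\nu(D),\qquad\textrm{where } D=\{u-v: uv\textrm{ is an edge of }\Gamma\}\subset\Z^d.
\]
Theorem \ref{thm:groups} therefore gives $d_\Gamma(X,f)=\kappa(D)$ whenever $D$ has at most three elements up to sign, and Theorem \ref{thm:many} gives an estimate for every $\Gamma$. One special case is the following, in which the coefficients need not be multiplicatively independent.

\begin{proposition}\label{prop:eqs}
For $i=1,2,3$ let $b_i,c_i$ be distinct positive integers, and let $D$ be the subset $\{b_1/c_1,\,b_2/c_2,\,b_3/c_3\}$ of the multiplicative group $\Q_{>0}$. Then $\kappa(D)$ is the supremum of the measures of the Borel sets $A\subset\T$ containing no solution $(x,y)$ to any of the equations $b_ix=c_iy$.
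\end{proposition}

\begin{proof}
Let $p_1,\dots,p_d$ be the primes dividing the coefficients. The maps $x\mapsto p_lx$ generate a free measure-preserving action $f$ of $\N_0^d$ on $\T$. Let $\Gamma$ be the graph joining the exponent vector of $b_i$ to that of $c_i$ for each $i$. The supremum in question is $d_\Gamma(\T,f)$, as in \cite[Example 3.4]{AC}. This equals $\nu(D)$, which equals $\kappa(D)$ by Theorem \ref{thm:groups}.
\end{proof}

\noindent For example, for the equations $x=2y$, $x=4y$ and $x=64y$ the supremum is $\kappa(\{1,2,6\})=2/7$.

\begin{remark}
It is shown in \cite{CCC} that the supremum of the Haar measures of $D$-avoiding Borel sets in a compact abelian group equals the Motzkin density of $D$ in the discrete group $\langle D\rangle$. Theorem \ref{thm:groups} thus also solves Motzkin's problem in the circle, as posed in \cite{CCRS}, for any two differences and for any three that are not all rational. The answer is $\kappa(D)$, where the maximum is taken over all homomorphisms $\langle D\rangle\to\T$, continuous or not.
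\end{remark}

In both counterexamples given after Theorem \ref{thm:groups}, the lattice of relations among the elements of $D$ has rank 3. When this lattice has rank 2 the Cayley graph still carries quadrangulated tori, whatever the size of $D$. However, our last step, the concatenation of intervals, requires $\langle D\rangle$ to have rank one. We do not know whether this restriction is necessary.

\begin{question}
Is it true that $\nu(D)=\kappa(D)$ whenever the lattice of integer relations among the elements of $D$ has rank at most $2$?
\end{question}

\noindent The first case not covered by our results is that of four differences generating $\Z^2$.

\end{document}
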